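\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exa}[subsection]{Example}

\title{Bernstein-Sato ideals and periods}
\author{Claude}
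\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bernstein-Sato ideal of a collection of polynomials constrains the local topology of their zero set. By a theorem of Budur, the exponential of its zero locus contains the support of Sabbah's specialization complex. We give a direct proof. Away from that exponential image, the functional equation makes every twisted cohomology class representable by a form vanishing to high order, and such a form has no periods. The main tools are Hilbert's basis theorem, the Dolbeault lemma, and Stokes' formula on a triangulation. Holonomic $\cD$-modules, the Riemann-Hilbert correspondence, perverse sheaves, and resolution of singularities are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein-Sato ideals and local systems.}
Malgrange and Kashiwara proved that the Milnor monodromy eigenvalues of a polynomial are the exponentials of the roots of its Bernstein-Sato polynomial. The main result of Budur \cite{Bu} extends one inclusion of this statement to several polynomials. Our purpose is to prove that result by elementary means.

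Let $F=(f_1,\ldots,f_r)$ be non-zero polynomials on $X=\bC^n$. Put $f=\prod_jf_j$ and $D=f^{-1}(0)$, and let $j:U=X\sm D\to X$ be the inclusion. The {\it local Bernstein-Sato ideal} $B_{F,x}$ at a point $x$ consists of the $b\in\bC[s_1,\ldots,s_r]$ satisfying
\begin{equation}\label{eqFE}
b\cdot f_1^{s_1}\cdots f_r^{s_r}=P\cdot f_1^{s_1+1}\cdots f_r^{s_r+1}
\end{equation}
for some $P\in\cD_{X,x}[s_1,\ldots,s_r]$, where $\cD_X$ is the sheaf of holomorphic differential operators. Fix an open neighborhood $W$ of $x$ on which the equations (\ref{eqFE}) for a finite set of generators hold. Then $B_{F,x}\subset B_{F,y}$ for all $y\in W$.

Let $\Exp:\bC^r\to(\bC^*)^r$ be the map $\al\mapsto\exp(2\pi i\al)$, and let $p:\widetilde U\to U$ be its pull-back by $F$. The {\it Sabbah specialization complex} \cite{Sab, Bu} is
$$
\psi_F\bC_X=(Rj_*Rp_!\bC_{\widetilde U})|_D .
$$
Deck transformations make it a complex of modules over $A=\bC[t_1^{\pm1},\ldots,t_r^{\pm1}]$. For $y\in D$, let $\Supp_y(\psi_F\bC_X)\subset(\bC^*)^r$ be the union of the supports of its cohomology stalks at $y$. The {\it uniform support} $\Supp^{unif}_y(\psi_F\bC_X)$ is obtained from this set by letting the coordinates $t_j$ with $f_j(y)\neq0$ vary freely.

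\begin{Thm}[{\cite[Theorem 3]{Bu}}]\label{thmMain}
For every $F$ and every $x\in X$,
$$
\Exp(V(B_{F,x}))\supset\bigcup_{y\in D\cap W}\Supp^{unif}_y(\psi_F\bC_X).
$$
\end{Thm}

For $\lam=\Exp(\al)$, let $L_\lam$ be the local system on $U$ spanned by the branches of $F^\al=\prod_jf_j^{\al_j}$. Let $U_y$ be the complement of $D$ in a small conic neighborhood of $y$, see \ref{subsCone}. Nakayama's lemma reduces Theorem \ref{thmMain} to a statement about cohomology support loci:

\begin{Thm}\label{thmVan}
Assume that $\al+k\bone\notin V(B_{F,x})$ for all $k\in\bZ$, and let $\lam=\Exp(\al)$. Then for all $y\in D\cap W$,
$$
H^\bullet(U_y,L_\lam)=H^\bullet(U_y,L_\lam^{-1})=0.
$$
\end{Thm}

The proof in \cite{Bu} first reduces to distinct, reduced and irreducible $f_j$. It then identifies two regular holonomic $\cD_X$-modules with the direct image and the intersection complex of a local system, by the Riemann-Hilbert correspondence, and finds that these agree. The passage from there to the vanishing of cohomology was completed by Budur-Liu-Saumell-Wang \cite[\S4]{BLSW}, using the perversity of nearby cycles and a count of lengths. The later and more general treatments \cite{WZ, Wu1, Wu2} also rest on regular holonomic $\cD$-modules. The inclusion opposite to Theorem \ref{thmMain}, conjectured in \cite{Bu}, was proved by Budur-van der Veer-Wu-Zhou \cite{BVWZ} and is not our subject.

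\subsection{Twisted forms.}\label{subsTF}
Fix $y\in D$ and $\al\in\bC^r$. Let $\Omega^q$ denote the germs at $y$ of holomorphic $q$-forms, and set
$$
\omega=\sum_j\al_j\frac{df_j}{f_j},\qquad \nabla=d+\omega\wedge\ ,\qquad E=L_{\Exp(\al)}^{-1}.
$$
Thus $d(F^\al\eta)=F^\al\nabla\eta$, and $E$, spanned by the branches of $F^{-\al}$, is the kernel of $\nabla$ on $\cO_U$. Call $\eta\in\Omega^q[1/f]$ {\it closed} if $\nabla\eta=0$. A closed form has a class $[\eta]\in H^q(U_y,E)$. We deduce Theorem \ref{thmVan} from three statements, of which only the last involves the Bernstein-Sato ideal.

\begin{Prop}\label{propMer}
Every element of $H^q(U_y,E)$ is the class of a closed form in $\Omega^q[1/f]$.
\end{Prop}

\begin{Prop}\label{propPer}
Let $m$ be an integer with $m+\re\al_j\ge2$ for all $j$. Then every closed form in $f^m\Omega^q$ has class zero.
\end{Prop}

\begin{Prop}\label{propShift}
Assume that $\al+k\bone\notin V(B_{F,y})$ for all $k\in\bZ$. Then, for every integer $m$, every closed form in $\Omega^q[1/f]$ lies in $f^m\Omega^q+\nabla(\Omega^{q-1}[1/f])$.
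\end{Prop}

Several of the ideas are classical. Malgrange \cite{Ma1, Ma2} played the functional equation against periods for one function with an isolated singularity, and he estimated periods by coning off cycles. Barlet \cite{Ba} related monodromy to the poles of $|f|^{2s}$ for one function with arbitrary singularities. Proposition \ref{propMer} is the surjectivity in the comparison theorem of Grothendieck and Deligne \cite{Gr, De}. We prove it without resolution of singularities by viewing chains as currents, in the spirit of Herrera-Lieberman \cite{HL}. Shifting the exponent by a large integer is suggested by the Beilinson-Bernstein description of $j_!$ as a fiber of $\cD_X[s]f^s$, see \cite[Theorem 1.3]{WZ}.

For $q=n$, Proposition \ref{propShift} is integration by parts. The point of this paper is that in all degrees it follows from a bound on pole orders which is independent of the shift. That bound, Lemma \ref{lemKos}, is the standard Koszul argument for filtered de Rham complexes, carried out over $\bC[s]$. To our knowledge, the resulting proof of Theorem \ref{thmMain} is new.

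\subsection{Notation.}
We write $\bone=(1,\ldots,1)$, and $V(I)$ for the zero locus of an ideal $I$. Simplices are closed unless we say otherwise, and $y*\tau$ is the cone over $\tau$ with vertex $y$.

\section{Sabbah specialization and local systems}

In this section we fix a conic neighborhood of a point of $D$. We use it to reprove two known topological facts, cf. \cite[\S2]{BLSW} and \cite[\S2.3]{BVWZ}. We need the triangulation theorem of {\L}ojasiewicz in its $C^1$ form.

\begin{thm}[{\cite[Theorems 2.2 and 3.1]{OS}, \cite{CP}}]\label{thmTri}
Let $Z$ be a compact semialgebraic set, with finitely many given semialgebraic subsets. There is a semialgebraic homeomorphism $h$ from a finite simplicial complex onto $Z$, of class $C^1$ on every closed simplex, such that the preimage of each given subset is a union of open simplices.
\end{thm}

\subsection{Conic neighborhoods.}\label{subsCone}
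Let $y\in D$. Triangulate a closed ball centered at $y$, compatibly with $D$, with $\{y\}$, and with the boundary sphere. We identify simplices with their images under $h$. After one barycentric subdivision, a simplex meets $D$ in a single face or not at all. Let $\Lambda$ be the link of $y$, and put
$$
\Gamma=y*\Lambda,\qquad \Gamma^\circ=\Gamma\sm\Lambda,\qquad U_y=\Gamma^\circ\sm D\cong(\Lambda\sm D)\times(0,1).
$$
The set $\Lambda\sm D$ deformation retracts onto the finite complex $\Lambda_0$ formed by the simplices of $\Lambda$ disjoint from $D$.

We can shrink $\Gamma$ by composing $h$ with a homothety centered at the vertex. The resulting sets $\Gamma^\circ$ form a basis of open neighborhoods of $y$, and the inclusions between the sets $U_y$ are homotopy equivalences. So for every local system $L$ on $U$,
\begin{equation}\label{eqStalk}
(R^qj_*L)_y=H^q(U_y,L)=H^q(\Lambda_0,L).
\end{equation}

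\subsection{The support.}
Since $p$ is a covering, $\cL=Rp_!\bC_{\widetilde U}$ is a local system of free $A$-modules of rank one. We let the $t_j$ act so that $\cL/\fm\cL=L_\lam$ when $\fm$ is the maximal ideal of $\lam$. The opposite convention replaces $L_\lam$ by its inverse, and Theorem \ref{thmVan} covers both.

\begin{lem}\label{lemSupp}
For $y\in D$,
$$
\Supp^{unif}_y(\psi_F\bC_X)=\Supp_y(\psi_F\bC_X)=\{\lam\mid H^\bullet(U_y,L_\lam)\ne0\}.
$$
\end{lem}
\begin{proof}
The simplicial cochains $C=C^\bullet(\Lambda_0,\cL)$ form a bounded complex of finite free $A$-modules. By (\ref{eqStalk}), $C$ computes the stalk of $\psi_F\bC_X$ at $y$, and $C/\fm C$ computes $H^\bullet(U_y,L_\lam)$. If the localization $C_\fm$ is exact, it is split exact, so $C/\fm C$ is exact. Otherwise, take the largest $q$ with $H^q(C_\fm)\neq0$. Then $H^q(C/\fm C)=H^q(C_\fm)\otimes_A A/\fm$ is non-zero by Nakayama's lemma. This gives the second equality. The first follows, because if $f_j(y)\ne0$, then $L_\lam$ does not depend on $\lam_j$ near $y$.
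\end{proof}

\begin{lem}\label{lemDual}
Let $L$ be a rank one local system on $U$. If $H^\bullet(U_y,L)=0$ for all $y\in D\cap W$, then the same holds for $L^{-1}$.
\end{lem}
\begin{proof}
By (\ref{eqStalk}), $Rj_*L=j_!L$ on $W$. Let $y\in D\cap W$ and take $\Gamma\subset W$. On $\Gamma^\circ\sm\{y\}\cong\Lambda\times(0,1)$, the sheaf $j_!L$ is pulled back from the compact space $\Lambda$. Hence for all $q\in\bZ$,
$$
0=H^q(U_y,L)=H^q(\Gamma^\circ\sm\{y\},j_!L)=H^q_c(\Lambda\sm D,L)=H_c^{q+1}(U_y,L).
$$
The last space is Poincar\'e dual to $H^{2n-q-1}(U_y,L^{-1})$.
\end{proof}

\section{Periods}

In this section we prove Propositions \ref{propMer} and \ref{propPer}, with the notation of \ref{subsTF} and \ref{subsCone}. Both come from Stokes' formula on simplices which touch $D$. If $\sigma\not\subset D$ is a simplex of $\Gamma$, then $\sigma\sm D$ is convex in the simplicial coordinates, so every $F^\beta$ has single-valued branches on it.

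\begin{lem}\label{lemStokes}
Let $\beta\in\bC^r$ with $\re\beta_j\ge2$ for all $j$. Let $u$ be a constant multiple of a branch of $F^\beta$ on $\sigma\sm D$, extended by zero to $\sigma$. Then $u$ is of class $C^1$ on $\sigma$. In particular, for every smooth form $\varphi$ of degree $\dim\sigma-1$ defined near $\sigma$ in $X$,
$$
\int_\sigma d(u\varphi)=\int_{\pa\sigma}u\varphi .
$$
\end{lem}
\begin{proof}
Let $\vartheta_j$ be a continuous argument of $f_j$ on $\sigma\sm D$. The semialgebraic set $\sigma\cap f_j^{-1}(\bR_{>0})$ has finitely many connected components, and $\vartheta_j$ is constant on each. So the image of $\vartheta_j$ is an interval containing only finitely many multiples of $2\pi$, and $\vartheta_j$ is bounded.

Now $|f_j^{\beta_j}|=|f_j|^{\re\beta_j}e^{-\vartheta_j\operatorname{Im}\beta_j}$ and $du=u\sum_j\beta_j\,df_j/f_j$. Therefore
$$
u=O(|f|^2),\qquad du=O(|f|)\qquad\text{on }\sigma\sm D.
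$$
The function $f$ is $C^1$ on $\sigma$ and vanishes on $\sigma\cap D$. Thus $u$ has derivative zero at the points of $\sigma\cap D$, and $du$ is continuous. The formula is Stokes' theorem for the $C^1$ simplex $(h,u):\sigma\to X\times\bC$ and the form $w\varphi$, where $w$ is the last coordinate.
\end{proof}

We use de Rham's theorem \cite{dR} with coefficients in $E$, in the following form. Smooth forms and currents on $U$, with the differential $\nabla$, are fine resolutions of $E$. The class of a closed form is evaluated on cycles with coefficients in $E^{-1}$ by integration. The Poincar\'e isomorphism from Borel-Moore homology, $H^{BM}_{2n-q}(U_y,E)\cong H^q(U_y,E)$, sends a cycle to its current of integration, up to sign.

\subsection{Proof of Proposition \ref{propMer}.}
Multiplication by $f^k$ identifies the complexes and local systems attached to $\al$ with those attached to $\al-k\bone$. So we may assume $\re\al_j\le-2$ for all $j$.

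The space $U_y$ is the union of the finitely many open simplices of $\Gamma$ outside $\Lambda\cup D$. A given class in $H^q(U_y,E)$ is therefore dual to a finite sum $\sum_\sigma u_\sigma\sigma$ of oriented $(2n-q)$-simplices. Here $u_\sigma$ is a multiple of a branch of $F^{-\al}$ on $\sigma\sm D$, and the boundary terms cancel on every face not contained in $\Lambda\cup D$. Lemma \ref{lemStokes} applies to each $u_\sigma$. So
$$
T(\varphi)=\sum_\sigma\int_\sigma u_\sigma\varphi
$$
defines a current on all of $\Gamma^\circ$, whose restriction to $U_y$ represents the class up to sign. Since $f\,du_\sigma=-u_\sigma f\omega$, for every test form $\varphi$ on $\Gamma^\circ$ we have
\begin{align*}
(f\,dT+f\omega\wedge T)(\varphi)&=\pm\, T\big(d(f\varphi)-f\omega\wedge\varphi\big)\\
&=\pm\sum_\sigma\int_\sigma d(u_\sigma f\varphi)=\pm\sum_\sigma\int_{\pa\sigma}u_\sigma f\varphi=0.
\end{align*}
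Indeed, $\varphi$ vanishes on $\Lambda$, the $u_\sigma$ vanish on $D$, and the other faces cancel.

Let $\cC^{a,b}$ be the $\cO_{X,y}$-module of germs at $y$ of currents of type $(a,b)$. We have shown that $T$ is a cocycle of $(\cC^\bullet[1/f],\nabla)$, the total complex of $\cC^{\bullet,\bullet}[1/f]$ with differentials $\pa+\omega\wedge$ and $\bar\pa$. By the Dolbeault lemma for currents \cite[Ch.~3, \S1]{GH}, the sequence of $\cO_{X,y}$-modules
$$
0\to\Omega^a\to\cC^{a,0}\xrightarrow{\ \bar\pa\ }\cdots\xrightarrow{\ \bar\pa\ }\cC^{a,n}\to0
$$
is exact. It stays exact when $f$ is inverted. Hence $\Omega^\bullet[1/f]\to\cC^\bullet[1/f]$ is a quasi-isomorphism, and $T=\eta+\nabla S$ with $\eta\in\Omega^q[1/f]$ closed and $S\in\cC^{q-1}[1/f]$. After shrinking $\Gamma$, this is an equality of currents on $U_y$. The given class is thus $[\pm\eta]$. $\Box$

\subsection{Proof of Proposition \ref{propPer}.}
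Let $\eta=f^m\varphi$ be closed. Shrink $\Gamma$ so that $\varphi$ is holomorphic, and $\eta$ is closed, on a neighborhood of $\Gamma$. By (\ref{eqStalk}), $H^q(U_y,E)$ is dual to $H_q(\Lambda_0,E^{-1})$. So it suffices to show that $\eta$ has period zero on every simplicial $q$-cycle $\gamma=\sum_\tau v_\tau\tau$ of $\Lambda_0$, where $v_\tau$ is a multiple of a branch of $F^\al$ on $\tau$.

The simplex $y*\tau$ meets $D$ only at $y$, and $v_\tau$ continues uniquely to the complement of $y$ in it. There $d(v_\tau\eta)=v_\tau\nabla\eta=0$. Lemma \ref{lemStokes} with $u=v_\tau f^m$ gives
$$
\sum_\tau\int_\tau v_\tau\eta=\sum_\tau\int_{y*\pa\tau}v_\tau\eta .
$$
If $q>0$, the terms on the right cancel because $\pa\gamma=0$. If $q=0$, they stand for the values of the functions $u\varphi$ at $y$, which are zero. $\Box$

\section{Bernstein-Sato ideals}

In this section we prove Proposition \ref{propShift}, which is purely algebraic, and then Theorems \ref{thmVan} and \ref{thmMain}.

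\subsection{A uniform bound on pole orders.}
Write $\cO=\cO_{X,y}$ and $\cD=\cD_{X,y}$, and let $s$ be a single variable. We let $g\in\cO[s,1/f]$ stand for $gF^\al f^s$. That is, we make $\cO[s,1/f]$ a $\cD[s]$-module by letting $\pa/\pa x_i$ act as
$$
\delta_i=\frac{\pa}{\pa x_i}+\sum_j\frac{\al_j+s}{f_j}\,\frac{\pa f_j}{\pa x_i}.
$$
Let $N$ be the submodule generated by $1$. It is filtered by
\begin{equation}\label{eqPole}
N_l=\sum_{|a|\le l}\cO[s]\,\delta^a(1)\ \subset\ f^{-l}\cO[s],
\end{equation}
with $N_l=0$ for $l<0$. Inside $\Omega^\bullet[s,1/f]$, with the differential
$$
\nabla_s=\sum_idx_i\wedge\delta_i=\nabla+s\,\frac{df}{f}\wedge\ ,
$$
consider the subcomplexes $K$ and $K_l$ given by
$$
K^q=\Omega^q\otimes_\cO N,\qquad K_l^q=\Omega^q\otimes_\cO N_{l+q}.
$$

\begin{lem}\label{lemKos}
There is an integer $l$ such that, for all $k\in\bZ$, the map
$$
K_l/(s-k)K_l\longrightarrow K/(s-k)K
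$$
is a quasi-isomorphism.
\end{lem}
\begin{proof}
The graded module $\gr N$ is cyclic over the noetherian ring $\cO[s][\xi_1,\ldots,\xi_n]$, where $\xi_i$ is induced by $\delta_i$. The complex $\bigoplus_e K_e/K_{e-1}$ is the Koszul complex of $\xi_1,\ldots,\xi_n$ on $\gr N$. Its cohomology is finitely generated and is killed by the $\xi_i$. So it is finitely generated over $\cO[s]$, and only finitely many $e$ contribute to it.

Choose $l$ such that $K_e/K_{e-1}$ is exact for all $e>l$. Then $K/K_l=\bigcup_{e>l}K_e/K_l$ is exact, so $K_l\to K$ is a quasi-isomorphism. Multiplication by $s-k$ is injective on both complexes, and the five lemma gives the claim.
\end{proof}

The functional equation enters only in the next lemma.

\begin{lem}\label{lemFE}
Under the assumption of Proposition \ref{propShift}, for every $k\in\bZ$ and $g\in\cO[s,1/f]$ there is $c\in\bC[s]$ with $c(k)=1$ and $cg\in N$.
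\end{lem}
\begin{proof}
For $e\ge1$, choose $b_e\in B_{F,y}$ with value $1$ at $\al+(k-e)\bone$, and put $c_e(s)=b_e(\al+(s-e)\bone)$. Then $c_e(k)=1$. Substituting $s_j=\al_j+s-e$ in (\ref{eqFE}) gives $c_ef^{-e}\in\cD[s]\cdot f^{-e+1}$. By induction, $c_1\cdots c_e\,f^{-e}\in N$. Take $c=c_1\cdots c_e$, with $e$ so large that $f^eg\in\cO[s]$.
\end{proof}

\subsection{Proof of Proposition \ref{propShift}.}
Take $l$ as in Lemma \ref{lemKos}, and put $k=m+l+n$. Let $\eta\in\Omega^q[1/f]$ be closed, and let $\theta=f^{-k}\eta$. Then
$$
\nabla_s\theta=(s-k)\,\frac{df}{f}\wedge\theta .
$$
Apply Lemma \ref{lemFE} to the coefficients of $\theta$ and of $(df/f)\wedge\theta$, and multiply the resulting polynomials. We get $c\in\bC[s]$ with $c(k)=1$ such that $c\theta$ and $c\,(df/f)\wedge\theta$ lie in $K$. Thus $c\theta$ is a cocycle of $K/(s-k)K$. By Lemma \ref{lemKos},
$$
c\theta\equiv\theta'+\nabla_s\zeta\quad\text{modulo }(s-k)K
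$$
for some $\theta'\in K_l^q$ and $\zeta\in K^{q-1}$. Set $s=k$ and multiply by $f^k$. This gives
$$
\eta=f^k\theta'|_{s=k}+\nabla\big(f^k\zeta|_{s=k}\big).
$$
By (\ref{eqPole}), the first term lies in $f^{k-l-q}\Omega^q\subset f^m\Omega^q$. $\Box$

\subsection{Proof of Theorem \ref{thmVan}.}
Let $y\in D\cap W$. Since $V(B_{F,y})\subset V(B_{F,x})$, the assumption of Proposition \ref{propShift} holds at $y$. By Proposition \ref{propMer}, a class in $H^q(U_y,L_\lam^{-1})$ is represented by a closed form in $\Omega^q[1/f]$. By Proposition \ref{propShift}, the form can be taken in $f^m\Omega^q$ with $m$ as large as we like. By Proposition \ref{propPer}, the class is zero. As this holds for all $y\in D\cap W$, Lemma \ref{lemDual} gives the vanishing for $L_\lam$. $\Box$

\subsection{Proof of Theorem \ref{thmMain}.}
Let $\lam\notin\Exp(V(B_{F,x}))$, and write $\lam=\Exp(\al)$. No point $\al+k\bone$ with $k\in\bZ$ lies in $V(B_{F,x})$. By Theorem \ref{thmVan} and Lemma \ref{lemSupp}, $\lam\notin\Supp_y^{unif}(\psi_F\bC_X)$ for every $y\in D\cap W$. $\Box$

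\begin{rem}
We used that the $f_j$ are polynomials only to triangulate and, in Lemma \ref{lemStokes}, to have finitely many connected components. Both facts hold in every o-minimal structure, see \cite{CP} for the first, and in particular for globally subanalytic sets. So the same proof applies to germs of holomorphic functions.
\end{rem}

\section{Examples}

\begin{exa}
Let $r=1$ and $f=x_1^2+\ldots+x_n^2$ with $n\ge2$. The Laplacian gives $\Delta f^{s+1}=b(s)f^s$, with $b(s)=4(s+1)(s+n/2)$. For holomorphic $g$ and $dx=dx_1\wedge\ldots\wedge dx_n$, integration by parts gives
$$
b(\al+k)\,f^kg\,dx\equiv f^{k+1}(\Delta g)\,dx\quad\text{modulo }\nabla(\Omega^{n-1}[1/f]).
$$
Iterating this proves Proposition \ref{propShift} in degree $n$. For $\al=-n/2$ the step at $k=0$ fails, and it must. The period of $f^{-n/2}dx$ on the cycle $S^1\times S^{n-1}\to U$, $(z,v)\mapsto\varepsilon zv$, is $2\pi i$ times the volume of $S^{n-1}$, so $[dx]\neq0$.
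\end{exa}

\begin{exa}
The growth estimate in Lemma \ref{lemStokes} takes the place of regularity, and a functional equation alone would not suffice. On $\bC$ one has
$$
e^{1/x}x^s=\Big(s+1-x\frac{d}{dx}\Big)\,e^{1/x}x^{s+1},
$$
an equation with $b=1$. Yet $e^{1/x}$ spans the trivial local system, which has non-zero cohomology on a punctured disc.
\end{exa}

\end{document}
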